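\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand\RR{{\mathbb R}}
\newcommand\NN{{\mathbb N}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\PP{{\mathbb P}}
\newcommand\E{{\mathcal E}}

\title{A short proof of the orthogonality and completeness of the exceptional Charlier and Hermite polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dur\'an associated to each finite set $F$ of positive integers a sequence of Casorati determinants of Charlier polynomials and a sequence of Wronskians of Hermite polynomials. They are eigenfunctions of a second order operator and, when $F$ is admissible, they form a complete orthogonal system for a positive measure. We give one elementary proof of this theorem for both families, including the norms and the characterization of the admissible sets. Completeness follows from variation of constants, and the regularity of the measure from Parseval's identity.
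\end{abstract}

\section{Introduction}
A sequence of orthogonal polynomials is called exceptional if it consists of eigenfunctions of a second order differential or difference operator and is complete although it misses some degrees (see \cite{GKM1}). Exceptional Charlier and Hermite polynomials indexed by finite sets were constructed by Dur\'an \cite{D1}. The Hermite families were obtained at the same time by G\'omez-Ullate, Grandati and Milson \cite{GGM1}.

Our aim is to prove the main theorem of \cite{D1} from the orthogonality and the second order equation of the classical polynomials alone. We treat the Charlier case (C) and the Hermite case (H) together, with the following notation, where $\NN=\{0,1,2,\dots\}$.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|cccccc}
 & p_n & X & \rho & a & \partial u(x) & u^+(x)\\ \hline
\mathrm{(C)} & c_n^a & \NN & \sum_{x\in\NN}\frac{a^x}{x!}\delta_x & a\in\RR\setminus\{0\} & u(x+1)-u(x) & u(x+1)\\
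\mathrm{(H)} & H_n & \RR & e^{-x^2}dx & a=1/2 & u'(x) & u(x)
\end{array}
\]
Write $W(y_1,\dots,y_r)=\det(\partial^{j-1}y_i)_{i,j=1}^r$. This is the Wronskian in case (H). In case (C), column operations turn it into the Casorati determinant $\det(y_i(x+j-1))$. For a set $F=\{f_1<\dots<f_k\}$ of positive integers, $k\ge1$, put
\[
P(t)=\prod_{f\in F}(t-f),\qquad u_F=\sum_{f\in F}f-\binom{k+1}{2},\qquad \sigma_F=u_F+(\NN\setminus F),
\]
\begin{equation}\label{defA}
\Omega=W(p_{f_1},\dots,p_{f_k}),\qquad Au=W(u,p_{f_1},\dots,p_{f_k}).
\end{equation}
The polynomials and the measure to be studied are
\[
p_n^F=Ap_{n-u_F},\quad n\in\sigma_F,\qquad\qquad \omega=\frac{\rho}{\Omega\,\Omega^+}.
\]
In \cite{D1} these polynomials are denoted by $c_n^{a;F}$ and $H_n^F$.

The set $F$ is \emph{admissible} if each of its maximal blocks of consecutive integers has even length. For $n\in\NN\setminus F$ the sign of $P(n)$ is $(-1)^{\#\{f\in F:\,f>n\}}$, and each block is preceded by such an $n$. Hence $F$ is admissible if and only if $P\ge0$ on $\NN$.

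The theorem consists of the following four statements. They are Theorems 3.3, 4.4, 4.5, 5.1 and 6.4, Lemmas 4.3 and 6.2 and Corollary 6.3 of \cite{D1}.
\begin{enumerate}
\item For every $F$, the polynomials $p_n^F$ have degree $n$ and are eigenfunctions of an explicit second order operator (Theorem \ref{eigen}).
\item If $\Omega$ has no zeros in $X$, they are orthogonal with respect to $\omega$, with explicit norms (Theorem \ref{orth}).
\item For $a>0$, $F$ is admissible if and only if $\Omega\,\Omega^+>0$ on $X$. For $a<0$, $\omega$ is never positive (Corollary \ref{pos}).
\item If $a>0$ and $F$ is admissible, they are complete in $L^2(\omega)$ (Theorem \ref{compl}).
\end{enumerate}

In \cite{D1}, case (C) is obtained by duality from the Christoffel transforms of the Charlier measure (see also \cite{OS}), and case (H) by letting $a\to\infty$. For completeness in case (H) the reader is referred to the argument of \cite{GGM1}, in which Dur\'an later found a gap. The missing step was that the span of the $p_n^F$ contains every polynomial multiple of $\Omega^2$. This was proved in \cite{D2} by way of the Charlier case, and in \cite{GGM2} from the theory of trivial monodromy and a count of linear conditions at the complex zeros of $\Omega$ (compare \cite{HHV}). Another proof of completeness \cite{GGM3} uses self-adjoint operators along a chain of Darboux transformations. The proof below needs no duality, limits, monodromy or Darboux chains. It works throughout with the single operator $A$.

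The paper is arranged as follows. Section 2 collects some elementary facts. In Section 3 we find the second order operator by comparing three coefficients. This is a standard way to prove Crum's theorem \cite{Cr}, and in case (H) it can be found in \cite{GGM3}.

Section 4 contains the rest of the proof. We first show that $\Omega$ has no zeros in $X$ when $a>0$ and $F$ is admissible. This result is due to Karlin and Szeg\H o \cite{KS} in case (C), and to Krein \cite{Kr} and Adler \cite{Ad} in case (H). We prove it by cutting off a solution at a multiple zero, a device borrowed from the proof of Jacobi's condition in the calculus of variations. Orthogonality and norms then come from one operator identity. Its differential version is well known in supersymmetric quantum mechanics \cite{AIS,BS}.

The main simplification is Lemma \ref{range}. It shows that variation of constants solves $Au=\Omega\,\Omega^+q$ in polynomials, so the step supplied by \cite{D2,GGM2} holds for Wronskians of arbitrary polynomials. The deduction of completeness from that step follows the plan of \cite{GKM2,GGM1}. For a first order operator and a compactly supported right-hand side, variation of constants is also used in \cite{GGM3}.

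\section{Preliminaries}
We write $\PP$ for the space of real polynomials, $\langle u,v\rangle=\int uv\,d\rho$, and $\rho(x)$ for $a^x/x!$ or $e^{-x^2}$. In case (C), $S$ is the shift $Su=u^+$.

\subsection{Charlier and Hermite polynomials}
We use the normalizations
\[
c_n^a(x)=\sum_{j=0}^n\frac{(-a)^{n-j}}{(n-j)!}\binom{x}{j},\qquad H_n(x)=(-1)^ne^{x^2}\frac{d^n}{dx^n}e^{-x^2}.
\]
The only facts we quote (see \cite[Chapters V and VI]{Ch}) are that $p_n$ has degree $n$, $Lp_n=np_n$ and $\langle p_n,p_m\rangle=\kappa_n\delta_{n,m}$, where
\begin{align*}
\mathrm{(C)}\qquad L&=-xS^{-1}+(x+a)-aS, & \kappa_n&=a^ne^a/n!,\\
\mathrm{(H)}\qquad L&=-\tfrac12\partial^2+x\partial, & \kappa_n&=\sqrt\pi\,2^nn!.
\end{align*}
For $y,q\in\PP$ let $J(x)=a\rho(x)(q\,\partial y-y\,\partial q)(x)$. Then $\rho(x)(q\,Ly-y\,Lq)(x)$ equals $J(x-1)-J(x)$ for $x\ge1$ in case (C), and $-J'(x)$ in case (H). This gives Green's formula
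\begin{equation}\label{green}
\int_{x>t}(q\,Ly-y\,Lq)\,d\rho=a\rho(t)(q\,\partial y-y\,\partial q)(t),\qquad t\in X.
\end{equation}

The next lemma is proved by the usual Fourier argument.

\begin{lemma}\label{dense}
Let $a>0$ and let $r\in\PP$ be positive on $X$. Then $r\PP$ is dense in $L^2(\rho/r)$.
\end{lemma}

\begin{proof}
If $g\in L^2(\rho/r)$ is orthogonal to $r\PP$, all the moments of the measure $g\rho$ vanish. For every $c>0$,
\[
\Big(\int|g|e^{c|x|}d\rho\Big)^2\le\int\frac{|g|^2}{r}\,d\rho\int re^{2c|x|}d\rho<\infty.
\]
So the Fourier transform of $g\rho$ is entire and its Taylor series at $0$ vanishes. Hence $g\rho=0$.
\end{proof}

Taking $r=1$, we see that for $a>0$ Parseval's identity holds for $(p_n)_n$ in $L^2(\rho)$.

\subsection{Symmetric operators}
Let $\E$ be the space of real functions $u$ on $X$, smooth in case (H), such that each $\partial^ju$, $j\ge0$, has at most polynomial growth. It contains the rational functions without poles in $X$. By an \emph{operator on $X$} we mean a map $\E\to\E$ given by a finite sum
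\[
\mathrm{(C)}\quad T=\sum_{j\in\ZZ}t_jS^j,\qquad\qquad \mathrm{(H)}\quad T=\sum_{j\ge0}t_j\partial^j,\qquad\qquad t_j\in\E.
\]
In case (C), functions are extended by zero to the negative integers, so that $T$ is a band matrix indexed by $\NN$. This convention does not affect $L$, whose coefficient of $S^{-1}$ vanishes at $x=0$. The \emph{leading term} of $T\neq0$ is its nonzero term with the largest $j$. For instance, the leading term of $L^r$ is $(-a)^rS^r$ or $(-a)^r\partial^{2r}$.

Operators on $X$ form an algebra. Summation or integration by parts gives each of them a unique adjoint $T^*$, with $\langle Tu,v\rangle=\langle u,T^*v\rangle$ for $u,v\in\E$. Multiplication operators are symmetric ($T^*=T$), and
\[
\mathrm{(C)}\quad S^*=\frac xaS^{-1},\quad (S^{-1})^*=\frac{a}{x+1}S,\qquad\qquad\mathrm{(H)}\quad\partial^*=2x-\partial.
\]
In both cases $L=a\,\partial^*\partial$, so $L$ is symmetric.

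\begin{lemma}\label{comm}
A symmetric operator $T$ on $X$ which commutes with $L$ is a polynomial in $L$.
\end{lemma}

\begin{proof}
Let $T\ne0$ have leading term $tS^j$ or $t\partial^j$. By symmetry, $j\ge0$ in case (C) and $j$ is even in case (H). In $TL-LT$, the coefficient of $S^{j+1}$ is $a\,\partial t$ in case (C), and that of $\partial^{j+1}$ is $\partial t$ in case (H). So $t$ is constant, and we can remove the leading term of $T$ by subtracting a constant multiple of a power of $L$. The difference is again symmetric and commutes with $L$, and we conclude by induction on $j$.
\end{proof}

\subsection{Casorati and Wronskian determinants}
Let $y_1,\dots,y_r$ be monic polynomials of distinct degrees $d_1,\dots,d_r$. In both cases
\[
\partial^jy_i=d_i(d_i-1)\cdots(d_i-j+1)x^{d_i-j}+\text{terms of lower degree}.
\]
By Vandermonde's formula, $W(y_1,\dots,y_r)$ therefore has degree $\sum d_i-\binom r2$, with leading coefficient $\prod_{i<j}(d_j-d_i)$. In particular, $\Omega$ is not the zero polynomial, and $p_n^F$ has degree $n$ for $n\in\sigma_F$.

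Clearly $Ap_f=0$ for $f\in F$. Expanding the determinant $Au$ along its first row, we get
\begin{equation}\label{expand}
(-1)^kA=\begin{cases}\Omega S^k-\Lambda S^{k-1}+\dots+(-1)^k\Omega^+&\text{in case (C)},\\[2pt]
\Omega\partial^k-\Omega'\partial^{k-1}+\Gamma\partial^{k-2}+\cdots&\text{in case (H)}.\end{cases}
\end{equation}
Here $\Lambda$ is obtained from $\Omega=\det(p_{f_i}(x+j-1))$ by changing $x+k-1$ to $x+k$ in the last column, and $\Gamma$ is a polynomial whose value we shall not need. For $k=1$ each line has only its first two terms, with $\Lambda=\Omega^+$ and $\Gamma=0$.

\section{Eigenfunctions of second order difference and differential operators}
In this section operators have rational coefficients and act on rational functions.

\begin{theorem}\label{eigen}
For any $F$, define
\begin{align*}
\mathrm{(C)}\qquad L_F&=-x\frac{\Omega^+}{\Omega}S^{-1}+\Big(x+k+a+a\frac{\Lambda}{\Omega}-a\frac{\Lambda^+}{\Omega^+}\Big)-a\frac{\Omega}{\Omega^+}S,\\
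\mathrm{(H)}\qquad L_F&=-\frac12\partial^2+\Big(x+\frac{\Omega'}{\Omega}\Big)\partial+\Big(k-x\frac{\Omega'}{\Omega}-\frac{\Omega''}{2\Omega}\Big).
\end{align*}
Then $AL=L_FA$. Consequently $(L_F+u_F)p_n^F=np_n^F$ for $n\in\sigma_F$.
\end{theorem}

The operator $D_F$ of \cite{D1} is $L_F+u_F$ in case (C) and $2(L_F+u_F)$ in case (H).

\begin{proof}
Let $h_j$ be the coefficient of $S^j$ or $\partial^j$ in $L_F$. From (\ref{expand}) we read off the following coefficients.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{cc|cc}
 & & (-1)^kAL & (-1)^kL_FA\\ \hline
\mathrm{(C)} & S^{k+1} & -a\Omega & h_1\Omega^+\\
 & S^k & (x+k+a)\Omega+a\Lambda & h_0\Omega-h_1\Lambda^+\\
 & S^{-1} & -(-1)^kx\Omega^+ & (-1)^kh_{-1}\Omega\\ \hline
\mathrm{(H)} & \partial^{k+2} & -\Omega/2 & h_2\Omega\\
 & \partial^{k+1} & x\Omega+\Omega'/2 & h_1\Omega-\Omega'/2\\
 & \partial^k & k\Omega-x\Omega'-\Gamma/2 & h_0\Omega+\Omega''/2-\Gamma/2
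\end{array}
\]
The two columns agree by the definition of $L_F$. So $AL-L_FA$ involves only the powers $0,\dots,k-1$ of $S$ or $\partial$. It also annihilates $p_{f_1},\dots,p_{f_k}$. Its $k$ coefficients thus solve a homogeneous linear system with determinant $\Omega\not\equiv0$, and they vanish. Applying $AL=L_FA$ to $p_{n-u_F}$ gives the last assertion.
\end{proof}

\section{Exceptional Charlier and Hermite polynomials}
We begin by showing that $\omega$ is well defined for admissible sets.

\begin{lemma}\label{nozeros}
If $a>0$ and $F$ is admissible, then $\Omega$ has no zeros in $X$.
\end{lemma}

\begin{proof}
Since $F$ is admissible, $k=2m$ is even. Suppose that $\Omega(x_0)=0$ with $x_0\in X$. Then some nonzero linear combination $v$ of $p_{f_1},\dots,p_{f_k}$ satisfies $\partial^jv(x_0)=0$ for $0\le j<2m$. Note that $P(L)v=0$.

Let $0\le j<m$. In case (H), $L^jv$ has a zero of order at least $2m-2j$ at $x_0$, and we put $t=x_0$. In case (C), $L^jv$ vanishes at $x_0+j,\dots,x_0+2m-1-j$, and we put $t=x_0+m-1$. In both cases $y=L^jv$ satisfies $y(t)=\partial y(t)=0$, so the right-hand side of (\ref{green}) is zero. If $\chi$ is the indicator function of $(t,\infty)$, repeated use of (\ref{green}) then gives
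\begin{equation}\label{move}
\langle\chi\,R(L)v,q\rangle=\langle\chi v,R(L)q\rangle,\qquad q,R\in\PP,\quad\deg R\le m.
\end{equation}
In particular $\langle\chi\,R(L)v,p_n\rangle=R(n)\langle\chi v,p_n\rangle$.

Write $P=P_1P_2$ with both factors of degree $m$. Parseval's identity for $\chi P_1(L)v$ and $\chi P_2(L)v$, followed by (\ref{move}), yields
\[
\sum_{n=0}^\infty P(n)\frac{\langle\chi v,p_n\rangle^2}{\kappa_n}=\langle\chi P_1(L)v,P_2(L)v\rangle=\langle\chi v,P(L)v\rangle=0.
\]
As $P(n)>0$ for $n\in\NN\setminus F$, we get $\langle\chi v,p_n\rangle=0$ for these $n$. So $\chi v$ is $\rho$-almost everywhere equal to a polynomial, which can only be $v$. Hence $v$ vanishes on $X\cap(-\infty,t]$.

In case (H) this contradicts $v\ne0$. In case (C), $v$ now vanishes at $0,1,\dots,x_0+k-1$. The least $s\in\NN$ with $v(s)\neq0$ therefore satisfies $s\ge k$, and $(P(L)v)(s-k)=(-a)^kv(s)\ne0$. This contradicts $P(L)v=0$.
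\end{proof}

\begin{theorem}\label{orth}
Assume that $\Omega$ has no zeros in $X$, so that $\omega$ is a (possibly signed) measure. Then
\begin{equation}\label{form}
a^k\int(Au)(Av)\,d\omega=\langle P(L)u,v\rangle,\qquad u,v\in\E.
\end{equation}
In particular,
\[
\int p_n^Fp_m^F\,d\omega=a^{-k}P(n-u_F)\,\kappa_{n-u_F}\,\delta_{n,m},\qquad n,m\in\sigma_F.
\]
\end{theorem}

\begin{proof}
By the hypothesis, $A$, $L_F$ and multiplication by $w=1/(\Omega\,\Omega^+)$ are operators on $X$. The identity $AL=L_FA$ remains true for them, because in case (C) the coefficients of $S^{-1}$ in $L$ and $L_F$ vanish at $x=0$. Up to an added multiplication operator, $wL_F$ equals
\begin{align*}
\mathrm{(C)}&\qquad -a(\Omega^+)^{-2}S-x\Omega^{-2}S^{-1}=-a\big[(\Omega^+)^{-2}S+S^*(\Omega^+)^{-2}\big],\\
\mathrm{(H)}&\qquad \Omega^{-2}\big[-\tfrac12\partial^2+(x+\Omega'/\Omega)\partial\big]=\tfrac12\,\partial^*\Omega^{-2}\partial,
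\end{align*}
so it is symmetric. Thus both $N=A^*wA$ and $NL=A^*(wL_F)A$ are symmetric, and $NL=(NL)^*=LN$.

By Lemma \ref{comm}, $a^kN=Q(L)$ for a polynomial $Q$. By (\ref{expand}), the leading term of $A^*$ is $\Omega^+S^0$ or $\Omega\partial^k$, so that of $N$ is $(-1)^kS^k$ or $(-1)^k\partial^{2k}$. Hence $Q$ is monic of degree $k$. For $f\in F$ we have $Np_f=0$, and so $Q(f)=0$. Therefore $Q=P$, which is (\ref{form}).
\end{proof}

\begin{corollary}\label{pos}
For $a>0$, the set $F$ is admissible if and only if $\Omega\,\Omega^+>0$ on $X$. For $a<0$, the measure $\omega$ is never positive.
\end{corollary}

\begin{proof}
Let $a>0$. If $\Omega\,\Omega^+>0$ on $X$, then (\ref{form}) with $u=v=p_n$ gives $P(n)\ge0$ for all $n\in\NN$, so $F$ is admissible.

Conversely, let $F$ be admissible. By Lemma \ref{nozeros}, $\Omega\,\Omega^+$ has no zeros in $X$, which settles case (H). In case (C), fix $s\in\NN$. The coefficient of $u(x)$ in $Au(x)$ is $\Omega(x+1)\ne0$. So we can set $u(x)=0$ for $x>s$ and choose $u(s),u(s-1),\dots,u(0)$ in turn to make $Au$ the indicator function of $\{s\}$. By (\ref{form}) and Parseval's identity,
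\[
\frac{a^k\rho(s)}{\Omega(s)\Omega(s+1)}=\langle P(L)u,u\rangle=\sum_{n=0}^\infty P(n)\frac{\langle u,p_n\rangle^2}{\kappa_n}\ge0.
\]
Hence $\Omega(s)\Omega(s+1)>0$.

Finally, for $a<0$ the masses $\rho(x)$ alternate in sign, whereas $\Omega(x)\Omega(x+1)>0$ for large $x$.
\end{proof}

It remains to prove completeness. In the next lemma, all we use about $p_{f_1},\dots,p_{f_k}$ is that they are polynomials.

\begin{lemma}\label{range}
For every $F$ we have $\Omega\,\Omega^+\PP\subset A\PP$.
\end{lemma}

\begin{proof}
Let $M_1,\dots,M_k\in\PP$ be the cofactors of the last column of the determinant $\Omega=\det(\partial^{j-1}p_{f_i})$. Then $\sum_iM_i\,\partial^jp_{f_i}$ equals $0$ for $0\le j<k-1$ and $\Omega$ for $j=k-1$.

Let $q\in\PP$. Since $\partial$ maps $\PP$ onto $\PP$, there are polynomials $b_i$ with $\partial b_i=M_i^+q$. Put $u=\sum_ib_ip_{f_i}\in\PP$. The product rule $\partial(by)=b\,\partial y+(\partial b)y^+$ gives, successively,
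\[
\partial^ju=\sum_ib_i\,\partial^jp_{f_i}\quad(0\le j<k),\qquad\partial^ku=\sum_ib_i\,\partial^kp_{f_i}+\Omega^+q.
\]
In the determinant $Au$ of (\ref{defA}), subtract from the first row $b_i$ times the row of $p_{f_i}$, for each $i$. The first row becomes $(0,\dots,0,\Omega^+q)$, and so $Au=(-1)^k\Omega\,\Omega^+q$.
\end{proof}

\begin{theorem}\label{compl}
If $a>0$ and $F$ is admissible, then $\omega$ is a positive measure and the polynomials $p_n^F$, $n\in\sigma_F$, form an orthogonal basis of $L^2(\omega)$.
\end{theorem}

\begin{proof}
Positivity is Corollary \ref{pos}, and orthogonality is Theorem \ref{orth}. Since $Ap_f=0$ for $f\in F$, the span of the $p_n^F$ is $A\PP$. By Lemma \ref{range} it contains $\Omega\,\Omega^+\PP$, which is dense in $L^2(\omega)$ by Lemma \ref{dense}.
\end{proof}

\bigskip
\noindent\textit{Mathematics Subject Classification}: 42C05, 33C45, 33E30.

\noindent\textit{Key words and phrases}: Exceptional orthogonal polynomials. Charlier polynomials. Hermite polynomials. Completeness. Krein--Adler theorem.

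\end{document}
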